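# The sharp error term for multiplicative functions in arithmetic progressions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balog, Granville and Soundararajan showed that a 1-bounded multiplicative function is equidistributed modulo every $q\le Q=x^{1/A}$, apart from the effect of one character, with relative error $O(1/\sqrt{\log A})$. We show that the worst-case relative error has exact order
$$\frac{\log Q}{\log x}+\Big(\frac{\log\log Q}{\log x}\Big)^{1/3}.$$
With $J$ exceptional characters we obtain the exponent $J/(J+\sqrt J+1)$ in place of $1/3$, and this is optimal whenever $J$ is a prime power. The upper bound for all moduli uses the recent zero-free half-plane for Dirichlet $L$-functions. From classical inputs alone we prove it for almost all moduli, improve the Granville–Harper–Soundararajan bound for every modulus, and prove the lower bounds.

## 1. Introduction

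Throughout, $f$ is multiplicative with $|f(n)|\le1$, and $S_f(x,\chi)=\sum_{n\le x}f(n)\bar\chi(n)$. Let $\Xi$ be a set of primitive characters, possibly including the trivial one. Let $\Xi_q$ be the set of characters mod $q$ induced by members of $\Xi$. For $(a,q)=1$ put
$$\Delta_\Xi(f,x;q,a)=\sum_{\substack{n\le x\\ n\equiv a\ (q)}}f(n)-\frac1{\phi(q)}\sum_{\chi\in\Xi_q}\chi(a)S_f(x,\chi).$$
The worst-case relative error with $J$ exceptional characters is
$$E_J(x,Q)=\sup_f\ \min_{|\Xi|\le J}\ \max_{q\le Q}\ \max_{(a,q)=1}\ \frac qx\,|\Delta_\Xi(f,x;q,a)|.$$
Implied constants may depend on the fixed integer $J\ge1$.

### Previous results

Improving on Elliott and Hildebrand, Balog, Granville and Soundararajan [BGS, Theorem 1] proved
$$E_1(x,x^{1/A})\ll(\log A)^{-1/2}\qquad(20\le A\le\log x).$$
For $q\le\log x$ they obtained the error term $x/(q(\log x)^{1/3+o(1)})+x/(\log x)^{1-o(1)}$. In the arXiv version they suspect that $1/3$ can be increased.

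The best general bound I know is due to Granville, Harper and Soundararajan [GHS, Theorems 1.8 and 1.9]. It concerns one modulus $q\le x^{1/4}$ and functions with $|\Lambda_f|\le\Lambda$, such as completely multiplicative $f$. After removing $J$ characters, the error is
$$\ll\frac{x}{\phi(q)}\Big(\frac{\log(q\log x)}{\log x}\Big)^{\delta_J}\log\Big(\frac{\log x}{\log(q\log x)}\Big),\qquad \delta_J=1-\frac1{\sqrt{J+1}}.\tag{1.1}$$
The mean-square form of (1.1), the "pretentious large sieve", is still the version used in the 2026 papers [Go, Ro]. Granville and Shao [GS] proved analogues on average over $q$. Their examples show that the exponent there cannot exceed $1-c/\sqrt J$, for some $c>0$.

### New results

Put
$$\gamma_J=\frac{J}{J+\sqrt J+1}.$$
Then $\gamma_J>\delta_J$ for all $J$. For $J=1,2,3$ we have $\gamma_J\approx0.333,\ 0.453,\ 0.523$ and $\delta_J\approx0.293,\ 0.423,\ 0.5$.

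Theorem 1 uses the following recent result as a black box.

> **(QRH)** ([OAI, Theorem 1.1], restated in [ZF, Corollary 14.1].) No Dirichlet $L$-function has a zero with $\Re s>7/8$.

Any fixed number below $1$ would serve in place of $7/8$.

**Theorem 1.** *Let $16\le Q\le\sqrt x$. For every $f$ there is a set $\Xi$ of at most $J$ primitive characters such that*
$$\Delta_\Xi(f,X;q,a)\ll\frac Xq\left(\frac{\log Q}{\log x}+\Big(\frac{\log\log Q}{\log x}\Big)^{\gamma_J}\right)\tag{1.2}$$
*for all $q\le Q$, all $(a,q)=1$ and all $\sqrt x\le X\le x^2$.*

**Theorem 2.** *Let $Q_0(J)\le Q\le\sqrt x$, with $Q_0(J)$ sufficiently large.*

*(i) For every $J$, we have $E_J(x,Q)\gg\log Q/\log x$.*

*(ii) If $J=1$ or $J$ is a prime power, then $E_J(x,Q)\gg(\log\log Q/\log x)^{\gamma_J}$.*

So for $J=1$ and for all prime powers $J$, throughout this range,
$$E_J(x,Q)\asymp\frac{\log Q}{\log x}+\Big(\frac{\log\log Q}{\log x}\Big)^{\gamma_J}.$$
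In particular, the factor $1/\sqrt{\log A}$ of [BGS] becomes $1/A$ for $2\le A\le(\log x/\log\log x)^{1/3}$. For $Q=\log x$ the true order is $(\log\log\log x/\log x)^{1/3}$, so the exponent $1/3$ cannot be increased. Our exceptional characters are chosen by a different rule from that of [BGS]; see §4.

Since (QRH) is so far a preprint, we also record what follows without it. Theorems 2 and 3 use only classical results.

Let $\eta=\eta(Q)\ge1$ be the least number such that $1-\beta\ge1/(\eta\log Q)$ for every real zero $\beta$ of every $L(s,\chi)$ with $\chi$ real, non-principal and of modulus at most $Q^4$.

**Theorem 3** (without (QRH)).

*(a) Put $A=\log x/\log Q$. Theorem 1 holds with the right side of (1.2) replaced by*
$$\frac Xq\,A^{-\gamma_J}\min(A,\eta)^{\gamma_J-\delta_J}.$$

*(b) There is a set $\mathcal G$ of integers of natural density $1$, independent of $f$, $x$ and $J$, with the following property. If $q\in\mathcal G$ and $q\le\sqrt x$, then for every $f$ there is $\Xi$ with $|\Xi|\le J$ such that (1.2) holds for this modulus, with $Q=q$.*

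The bound in (a) is always at most $(X/q)A^{-\delta_J}$. This removes from (1.1) the final logarithm, the inner factor $\log x$ and the loss $q/\phi(q)$.

Siegel's theorem gives $\eta\ll_\varepsilon Q^\varepsilon$. Hence, for $J$ as in Theorem 2(ii), classical inputs already give $E_J(x,Q)=(\log x)^{-\gamma_J+o(1)}$ when $Q_0(J)\le Q\le(\log x)^{O(1)}$. The non-existence of Landau–Siegel zeros [LS], which is weaker than (QRH), says that $\eta\ll1$.

Finally,
$$\sum_{\chi\notin\Xi_q}|S_f(X,\chi)|^2=\phi(q)\sum_a|\Delta_\Xi(f,X;q,a)|^2,$$
so each upper bound also sharpens the pretentious large sieve for 1-bounded $f$. When $J>1$ is not a prime power and the second term of (1.2) dominates, I do not claim optimality.

### Method and credit

Section 2 is Halász's method in Montgomery's form, using the Brun–Titchmarsh inequality as in [GHS]. An absorption step prevents any loss from the small primes.

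The exponent $\delta_J$ comes from a second moment of $\sum_i\psi_i(p)p^{it_i}$, as in [BGS, Lemma 3.1]. We add a lower bound for the fourth moment. The corresponding inequality for abelian groups, and its sharpness for Singer difference sets, appear in Sanders [Sa, §2]. Section 3 transfers it to the primes.

The logarithm inherent in Halász's theorem is removed by Proposition 7, which lets each character be tested at its own scale.

The idea of aligning the values of $f$ at large primes, used for Theorem 2(i), appears for short intervals in [GHS, §1.2].

We use the estimates of Chebyshev and Mertens freely. We also use the Brun–Titchmarsh inequality: an interval of length $H\ge2q$ contains $\ll H/(\phi(q)\log(H/q))$ primes in any reduced class mod $q$. Throughout,
$$y_j=\exp(e^j)\qquad(j=0,1,2,\dots).$$

## 2. A Halász bound with characters removed

**Proposition 4.** *Let $q\le Q$ and $16\le Q\le X$. Let $\mathcal E$ be a set of at most $J$ characters mod $q$. Put*
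$$G(y)=\max_{\chi\bmod q,\ \chi\notin\mathcal E}\ \sup_{t\in\mathbb R}\ (1+|t|)^{-1/4}\exp\Big(\Re\sum_{p\le y}\frac{f(p)\bar\chi(p)}{p^{1+it}}\Big),$$
*an empty maximum being $0$. Then for $(a,q)=1$,*
$$\frac qX\Big|\frac1{\phi(q)}\sum_{\chi\notin\mathcal E}\chi(a)S_f(X,\chi)\Big|\ll\frac{\log(Q\log X)}{\log X}+\frac{q}{\phi(q)\log X}\sum_{Q<y_j\le X^e}G(y_j).$$

*Proof.* The letters $b,c$ denote reduced classes mod $q$, and $\bar p$ is the inverse of $p$ mod $q$. Put
$$w_b(n)=\frac1{\phi(q)}\sum_{\chi\notin\mathcal E}\chi(b)\bar\chi(n),\qquad \Delta(Y,b)=\sum_{n\le Y}f(n)w_b(n).$$
We must bound $\Delta(X,a)$.

We have $w_b(pm)=w_{b\bar p}(m)$ for $p\nmid q$. Also $|w_b(n)|\le1_{n\equiv b}+\frac J{\phi(q)}1_{(n,q)=1}$. Hence for any $g\ge0$,
$$\sum_ng(n)|w_b(n)|\le(J+1)\max_c\sum_{n\equiv c}g(n).\tag{2.1}$$
In particular,
$$\Delta(Y',b)-\Delta(Y,b)\ll\frac{|Y'-Y|}q+1,\qquad\text{and}\qquad\Delta(Y,b)\ll\frac Yq\quad(Y\ge q).\tag{2.2}$$
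Put $T=\log X$ and $z=(QT)^4$. If $X<z^4$, then (2.2) proves the proposition. So assume $X\ge z^4$.

**Step 1: an identity.** For every $n$,
$$\Big|f(n)\log n-\sum_{p\mid n}f(p)f(n/p)\log p\Big|\le3\sum_{p^\nu\mid n,\ \nu\ge2}\log p.$$
The sum of the right side over $n\le Y$ with $n\equiv c$ is $\ll Y/q+\sqrt Y$. The sum of $\log(Y/n)$ over these $n$ is $\ll Y/q+\log Y$. So by (2.1), for $Y\ge z$,
$$\Delta(Y,b)\log Y=\sum_{p\le Y,\ p\nmid q}f(p)\,\Delta(Y/p,b\bar p)\log p+O(Y/q).\tag{2.3}$$

**Step 2: passage to an average.** Put
$$M(Y)=\frac1{\phi(q)}\sum_c|\Delta(Y,c)|,\qquad I=\int_{z^2}^XM(Y)\frac{dY}{Y^2}.$$
We claim that
$$|\Delta(X,a)|\log X\ll XI+\frac Xq\log z.\tag{2.4}$$
Use (2.3) with $Y=X$. By (2.2), the primes $p\le z$ contribute $\ll(X/q)\log z$.

By (2.1) and Brun–Titchmarsh, the primes $p>X/z^3$ contribute at most
$$\sum_{\substack{m\le z^3\\(m,q)=1}}\ \sum_{p\le X/m}|w_{a\bar m}(p)|\log p\ll\frac X{\phi(q)}\prod_{p\le z^3,\ p\nmid q}\Big(1-\frac1p\Big)^{-1}\ll\frac Xq\log z.$$

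Now let $z<p\le X/z^3$. By (2.2),
$$|\Delta(X/p,c)|\le\frac Tp\int_p^{p(1+1/T)}|\Delta(X/v,c)|\,dv+O\Big(\frac X{pqT}\Big).$$
These error terms, weighted by $\log p$, sum to $O(X/q)$. For $v\ge z$ we have $v/((T+1)q)\ge\sqrt v$, so Brun–Titchmarsh gives
$$\sum_{\substack{v/(1+1/T)\le p\le v\\ a\bar p\equiv c}}\frac{T\log p}p\ll\frac1{\phi(q)}.$$
The integrals therefore contribute $\ll\int_z^{2X/z^3}M(X/v)\,dv\le XI$. This proves (2.4).

**Step 3: absorbing the small primes.** Put
$$B(Y,b)=\sum_{z<p\le Y}f(p)\,\Delta(Y/p,b\bar p)\log p,\qquad N(Y)=\frac1{\phi(q)}\sum_c|B(Y,c)|.$$
For $Y\ge z^2$, (2.3) gives
$$M(Y)\le\frac{N(Y)}{\log Y}+\frac1{2\log z}\sum_{p\le z}M(Y/p)\log p+O\Big(\frac Y{q\log Y}\Big).$$
Integrate this against $dY/Y^2$ over $[z^2,X]$. For $p\le z$, (2.2) shows that
$$\int_{z^2}^XM(Y/p)\frac{dY}{Y^2}\le\frac1p\Big(I+O\Big(\frac{\log z}q\Big)\Big).$$
Also $\sum_{p\le z}(\log p)/p\le\log z+2\le\frac32\log z$. So the middle term contributes at most $\frac34I+O((\log z)/q)$. Since $\log\log X\le\log z$, we obtain
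$$I\ll\int_{z^2}^X\frac{N(Y)}{Y^2\log Y}\,dY+\frac{\log z}q.\tag{2.5}$$

**Step 4: Plancherel.** Fix $y\ge z$ and put
$$F_\chi(s)=\sum_{p\mid n\Rightarrow p\le y}\frac{f(n)\bar\chi(n)}{n^s},\qquad D_\chi(s)=\sum_{z<p\le y}\frac{f(p)\bar\chi(p)\log p}{p^s}.$$
Both converge absolutely for $\Re s>0$. Let $B_\chi(Y)$ be the sum up to $Y$ of the Dirichlet coefficients of $D_\chi F_\chi$. For $Y\le y$ we have $B(Y,b)=\phi(q)^{-1}\sum_{\chi\notin\mathcal E}\chi(b)B_\chi(Y)$. Cauchy–Schwarz, orthogonality and Plancherel's theorem give
$$\int_1^y\frac{N(Y)^2}{Y^3}dY\le\frac1{\phi(q)^2}\sum_{\chi\notin\mathcal E}\int_1^\infty\frac{|B_\chi(Y)|^2}{Y^3}dY=\frac1{2\pi\phi(q)^2}\sum_{\chi\notin\mathcal E}\int_{\mathbb R}\frac{|(D_\chi F_\chi)(1+it)|^2}{1+t^2}dt.$$

The Euler product and the inequality $|1+w|\le\exp(\Re w+|w|^2/2)$ give
$$|F_\chi(1+it)|\ll G(y)(1+|t|)^{1/4}\qquad(\chi\notin\mathcal E).$$
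For $n\in\mathbb Z$, majorise the indicator of $[n,n+1]$ by a constant multiple of a translated Fejér kernel, whose Fourier transform is supported in $[-1,1]$. Orthogonality and Brun–Titchmarsh then give
$$\sum_{\chi\bmod q}\int_n^{n+1}|D_\chi(1+it)|^2dt\ll\phi(q)\sum_{z<p\le y}\frac{\log p}p\sum_{\substack{p/e\le p'\le ep\\ p'\equiv p\ (q)}}\frac{\log p'}{p'}\ll\log y.$$
Since $\sum_n(1+|n|)^{-3/2}$ converges, it follows that
$$\int_1^yN(Y)^2Y^{-3}\,dY\ll G(y)^2\phi(q)^{-2}\log y.$$
Take $y=y_j\ge z$. By Cauchy–Schwarz,
$$\int_{y_{j-1}}^{y_j}\frac{N(Y)}{Y^2\log Y}dY\ll\frac{G(y_j)\sqrt{\log y_j}}{\phi(q)}\Big(\int_{y_{j-1}}^\infty\frac{dY}{Y\log^2Y}\Big)^{1/2}\ll\frac{G(y_j)}{\phi(q)}.$$
If $(y_{j-1},y_j]$ meets $[z^2,X]$, then $z^2\le y_j\le X^e$. The proposition now follows from (2.4) and (2.5). ∎

## 3. Sums over primes

Let $Q\ge16$. Put
$$\lambda(t)=\log\log(|t|+16),\qquad Y_0=\max\big(e,(\log Q)^{1/e}\big).$$
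An integer $m\le Q^4$ has $O(\log Q)$ prime factors. Treating $p\le\log Q$ and $p>\log Q$ separately, we get
$$\sum_{p\mid m,\ p>Y_0}\frac1p\ll1\qquad(m\le Q^4).\tag{3.1}$$

**Lemma 5.** *Let $\chi$ be a character of modulus at most $Q^4$. Let $t\in\mathbb R$ and $Z\ge Y\ge Y_0$, and put $\Pi=\Re\sum_{Y<p\le Z}\chi(p)p^{-1-it}$.*

*(i) If $\chi$ is principal, then $\Pi\ge-O(\lambda(t))$.*

*(ii) If $\chi$ is non-principal and $\log Y\ge e^{-1}\log Q$, then $\Pi\le O(\lambda(t))$.*

*(iii) If $\chi$ is non-principal and $\log Y\ge e^{-1}\eta\log Q$, then $|\Pi|\ll\lambda(t)$.*

*(iv) If $\chi$ is non-principal, then (QRH) gives $|\Pi|\ll\lambda(t)$.*

*Proof.* By (3.1) we may assume that $\chi$ is primitive, of conductor $r$. The primes up to $|t|+4$ contribute $O(\lambda(t))$, so we may also assume $Y\ge|t|+4$. The standard estimate
$$\sum_{p\le Y}\chi(p)p^{-1-it}=\log L(1+1/\log Y+it,\chi)+O(1)$$
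gives
$$\Pi=-\Re\int_{1/\log Z}^{1/\log Y}\frac{L'}L(1+\sigma+it,\chi)\,d\sigma+O(1).$$
For $1<\Re s\le2$ and $\Im s=t$, the classical zero-free region gives [MV, Theorems 6.7 and 11.4]
$$-\frac{L'}L(s,\chi)=\frac{1_{r=1}}{s-1}-\frac1{s-\beta}+O\big(\log(r(|t|+4))\big).$$
The term with $\beta$ is present only if $\chi$ is real, non-principal and has an exceptional real zero $\beta<1$.

Since $\Re\frac1{s-1}>0$, part (i) follows. For $r>1$, we use $0<\Re\frac1{s-\beta}\le\frac1{1-\beta}$ to get
$$\Pi=-\kappa+O\Big(1+\frac{\log r}{\log Y}\Big),\qquad0\le\kappa\le\frac1{(1-\beta)\log Y},\tag{3.2}$$
with $\kappa=0$ if there is no exceptional zero. This proves (ii) and (iii).

Under (QRH), the functional equation puts all non-trivial zeros in $1/8\le\Re s\le7/8$. The explicit formula truncated at height $v$ [Da, Chapter 19] then gives
$$\sum_{p\le v}\chi(p)\log p\ll v^{7/8}\log^2(rv).\tag{3.3}$$
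By partial summation, $\Pi\ll(1+|t|)(\log Q)^2Y^{-1/16}$. This is $O(1)$ if $Y\ge Y_1:=((1+|t|)\log Q)^{32}$. The primes in $(Y_0,Y_1]$ contribute $O(\lambda(t))$ by Mertens' estimate. This proves (iv). ∎

Define $W_0=0$ and
$$W_m=\sqrt{m-1}+\frac1{m+\sqrt{m-1}}\qquad(m\ge1).$$
Since $\sqrt m-\sqrt{m-1}=1/(\sqrt m+\sqrt{m-1})$, we have
$$\sqrt{m-1}+\frac1{2m}\le W_m\le\sqrt m.\tag{3.4}$$
A direct calculation gives
$$\frac{W_{J+1}}{J+1}=\frac{\sqrt J+1}{J+\sqrt J+1}=1-\gamma_J.\tag{3.5}$$

**Lemma 6.** *Let $m\le J+1$, and let $\psi_1,\dots,\psi_m$ be distinct primitive characters of conductor at most $Q$. Let $|t_i|\le T$ and $Z\ge Y\ge Y_0$. Put*
$$V(p)=\Big|\sum_{i=1}^m\psi_i(p)p^{it_i}\Big|,\qquad\mathcal L=\log\frac{\log Z}{\log Y}.$$
*If $Y$ is as in Lemma 5(ii), then*
$$\sum_{Y<p\le Z}\frac{V(p)}p\le\sqrt m\,\mathcal L+O(\lambda(T)).\tag{3.6}$$
*If $Y$ is as in Lemma 5(iii), or if (QRH) is used, then*
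$$\sum_{Y<p\le Z}\frac{V(p)}p\le W_m\mathcal L+O(\lambda(T)).\tag{3.7}$$

*Proof.* The cases $m\le1$ are trivial, so let $m\ge2$. For $i\ne j$ the character $\psi_i\bar\psi_j$ is non-principal. So in all cases Lemma 5 gives
$$\sum_{Y<p\le Z}V(p)^2/p\le m\mathcal L+O(\lambda(T)).$$
Now (3.6) follows from $V\le(m+V^2)/(2\sqrt m)$.

For (3.7), expand $V(p)^4$ as a sum over quadruples $(i_1,i_2,i_3,i_4)$ of twisted characters $\psi_{i_1}\psi_{i_2}\bar\psi_{i_3}\bar\psi_{i_4}$. There are $2m^2-m$ quadruples with $\{i_1,i_2\}=\{i_3,i_4\}$. By (3.1), each contributes $\mathcal L+O(1)$. By Lemma 5, every other quadruple contributes real part at least $-O(\lambda(T))$, whether or not its character is principal. Thus
$$\sum_{Y<p\le Z}V(p)^4/p\ge(2m^2-m)\mathcal L-O(\lambda(T)).$$

Put $\rho=\sqrt{m-1}$. For $0\le V\le m$,
$$V=\frac{V^2+\rho^2}{2\rho}-\frac{(V-\rho)^2}{2\rho}\le\frac{V^2+\rho^2}{2\rho}-\frac{(V^2-\rho^2)^2}{2\rho(m+\rho)^2}.$$
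On the right, $V^2$ has a positive coefficient and $V^4$ a negative one, so both moment bounds can be inserted. Since $2m^2-m-2m\rho^2+\rho^4=m^2-\rho^2$, the resulting coefficient of $\mathcal L$ is
$$\frac{m+\rho^2}{2\rho}-\frac{m^2-\rho^2}{2\rho(m+\rho)^2}=\rho+\frac1{2\rho}\Big(1-\frac{m-\rho}{m+\rho}\Big)=W_m.\qquad∎$$

## 4. The upper bounds

Put $k=J+1$, $\varepsilon=1/(2k)$ and $\ell_2=\lceil\log\log x\rceil+2$. Choose integers $\ell_0\le\ell_1\le\ell_2$ in one of two ways.

* **Choice I**, used with (QRH): $\ell_0=\ell_1=\lfloor\log\log\log Q\rfloor$.
* **Choice II**: $\ell_0=\lfloor\log\log Q\rfloor$ and $\ell_1=\min(\ell_2,\ \ell_0+\lceil\log\eta\rceil)$.

In both cases $Y_0\le y_{\ell_0}\le Q$. For integers $\mu<\nu$, apply Lemma 6 with $(Y,Z)=(y_\mu,y_\nu)$, so that $\mathcal L=\nu-\mu$. Then (3.6) holds if $[\mu,\nu]\subset[\ell_0,\ell_1]$, and (3.7) holds if $[\mu,\nu]\subset[\ell_1,\ell_2]$.

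For a primitive character $\psi$ of conductor at most $Q$, define
$$R(\psi)=\max_{\ell_0\le j\le\ell_2}\ \sup_{t\in\mathbb R}\Big\{\Re\sum_{y_{\ell_0}<p\le y_j}\frac{f(p)\bar\psi(p)}{p^{1+it}}+\varepsilon(\ell_2-j)-\frac14\log(1+|t|)\Big\}.$$
The term $\varepsilon(\ell_2-j)$ will make the sum in Proposition 4 geometric. The next result shows that it costs nothing.

**Proposition 7.** *For any $k$ distinct primitive characters $\psi_1,\dots,\psi_k$ of conductor at most $Q$,*
$$\sum_{i=1}^kR(\psi_i)\le\sqrt k\,(\ell_1-\ell_0)+W_k(\ell_2-\ell_1)+O(1).$$

*Proof.* Take any pairs $(j_i,t_i)$ in the definitions of the $R(\psi_i)$, and put $T=\max|t_i|$. Cut $[\ell_0,\ell_2]$ at the points $\ell_1,j_1,\dots,j_k$. This gives at most $k+2$ intervals $[\mu,\nu]$.

Fix one of them. Let $\mathcal I=\{i:j_i\ge\nu\}$ and $m=|\mathcal I|$. The other $k-m$ indices have $j_i\le\mu$. So the contribution of this interval to the prime sums and to the terms $\varepsilon(\ell_2-j_i)$ is
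$$\Re\sum_{y_\mu<p\le y_\nu}\frac{f(p)}p\sum_{i\in\mathcal I}\bar\psi_i(p)p^{-it_i}+(k-m)\varepsilon(\nu-\mu).$$
By (3.4), both sequences $\sqrt m$ and $W_m$ increase by at least $\varepsilon$ at each step up to $m=k$. Hence
$$\sqrt m+(k-m)\varepsilon\le\sqrt k,\qquad W_m+(k-m)\varepsilon\le W_k.$$
By Lemma 6, the contribution is at most $\sqrt k(\nu-\mu)+O(\lambda(T))$ if $\nu\le\ell_1$. It is at most $W_k(\nu-\mu)+O(\lambda(T))$ if $\mu\ge\ell_1$. Sum over the intervals, and note that $O(\lambda(T))-\frac14\log(1+T)$ is bounded above. ∎

Let $\Xi$ consist of $J$ characters with the largest values of $R(\psi)$. If there are at most $J$ candidates, take them all. For any remaining $\psi$, apply Proposition 7 to $\Xi\cup\{\psi\}$. With (3.5) this gives
$$R(\psi)\le R_0+O(1),\qquad R_0:=(1-\delta_J)(\ell_1-\ell_0)+(1-\gamma_J)(\ell_2-\ell_1).$$

Let $q\le Q$, and let $\chi\notin\Xi_q$ be a character mod $q$. It is induced by some $\psi\notin\Xi$. For $\ell_0\le j\le\ell_2$, (3.1) gives
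$$\log\frac q{\phi(q)}+\Re\sum_{p\le y_j}\frac{f(p)\bar\chi(p)}{p^{1+it}}\le\sum_{p\le y_{\ell_0}}\frac1p+\Re\sum_{y_{\ell_0}<p\le y_j}\frac{f(p)\bar\psi(p)}{p^{1+it}}+O(1).$$
Here we used $\log(q/\phi(q))=\sum_{p\mid q}1/p+O(1)$ and $\chi(p)=0$ for $p\mid q$. The first sum on the right is $\ell_0+O(1)$. So, with $\mathcal E=\Xi_q$,
$$\frac q{\phi(q)}G(y_j)\ll\exp\big(\ell_0+R_0-\varepsilon(\ell_2-j)\big).$$

Let $\sqrt x\le X\le x^2$. Then $\log X\asymp e^{\ell_2}$, and every $j$ occurring in Proposition 4 lies in $[\ell_0,\ell_2]$. Summing the geometric series, we obtain
$$\frac qX|\Delta_\Xi(f,X;q,a)|\ll\frac{\log(Q\log x)}{\log x}+\exp\big(-\delta_J(\ell_1-\ell_0)-\gamma_J(\ell_2-\ell_1)\big).\tag{4.1}$$

**Proof of Theorem 1.** With Choice I, the last term of (4.1) is $\asymp(\log\log Q/\log x)^{\gamma_J}$. Since $\gamma_J<1$, it absorbs $(\log\log x)/\log x$. ∎

**Proof of Theorem 3(a).** With Choice II, $e^{\ell_2-\ell_0}\asymp A$ and $e^{\ell_1-\ell_0}\asymp\min(A,\eta)$. So the last term of (4.1) is $\asymp A^{-\gamma_J}\min(A,\eta)^{\gamma_J-\delta_J}$. The first term is $\ll(\log2A)/A\ll A^{-\gamma_J}$. ∎

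**Proof of Theorem 3(b).** Call $r>1$ *bad* if, for some primitive $\chi$ mod $r$, the function $L(s,\chi)$ has a zero with $\Re s>7/8$ and $|\Im s|\le r$. Montgomery's zero-density theorem [Mo, Theorem 12.2] states that
$$\sum_{r\le U}\ \sum_{\chi\bmod r\text{ primitive}}N(\sigma,T,\chi)\ll(U^2T)^{2(1-\sigma)/\sigma}(\log UT)^{14}\qquad(4/5\le\sigma\le1).$$
So there are $\ll U^{6/7}(\log U)^{14}$ bad $r\le U$, and the sum of the reciprocals of the bad $r$ converges. Let $\mathcal G$ be the set of $q\ge16$ with no bad divisor exceeding $\log\log q$. For every $U$, its complement has upper density at most $\sum_{r>U,\ r\text{ bad}}1/r$. Hence $\mathcal G$ has density $1$.

Let $Q=q\in\mathcal G$. We check the conclusion of Lemma 5(iv), without (QRH), for characters of conductor $r\mid q$ with $r>1$. Make the same initial reductions as in that lemma.

* Suppose $r\le\log\log q$. Then $\log Y\ge r/e$. Classically $1/(1-\beta)\ll\sqrt r\log^2r\ll r$ [Da, Chapter 14]. So (3.2) suffices.
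* Otherwise $r$ is not bad. For the primes $p>r$ use (3.2), where now $1-\beta\ge1/8$. For $v\le r$, the estimate (3.3) involves only zeros of height at most $r$, so it holds. The proof of (iv) therefore handles the primes $p\le r$.

Now run the argument of this section with Choice I, using only primitive characters of conductor dividing $q$. Every character arising in Lemma 6 then has conductor dividing $q$, so (4.1) holds for the modulus $q$. ∎

## 5. The lower bounds

### Proof of Theorem 2(i)

Choose a prime $q\in[Q^{1/3},2Q^{1/3}]$. For large $Q$ we have $q\le\min(Q,x^{1/5})$. Let $\mathcal P$ be the set of primes in $(x/q,x]$, and put $H=x\log q/\log x$.

An integer $n\le x$ with a prime factor in $\mathcal P$ is uniquely of the form $mp$, with $p\in\mathcal P$ and $m<q$. It is coprime to $q$. The number of such integers is
$$\sum_{p\in\mathcal P}\Big\lfloor\frac xp\Big\rfloor\ge\frac x{2\log x}\sum_{p\in\mathcal P}\frac{\log p}p\ge\frac H3.$$
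So some reduced class $a$ contains $N_a\ge H/(3q)$ of them.

Let $h$ be completely multiplicative, with the $h(p)$ independent and uniform on the unit circle. Define a completely multiplicative $f$ as follows. For $p\notin\mathcal P$ put $f(p)=h(p)$. For $p\in\mathcal P$ put $f(p)=\overline{h(m_p)}$, where $1\le m_p<q$ and $pm_p\equiv a\pmod q$. Then $f(n)=1$ for each of the $N_a$ integers above. Thus
$$\sum_{n\le x,\ n\equiv a\ (q)}f(n)=N_a+U,$$
where $U$ is the sum of $h(n)$ over a fixed set of integers $n\le x$. By orthogonality, $\mathbb E|U|\le\sqrt x$.

Put $K=72J$. For fixed coefficients $|c_n|\le1$, the divisor bound gives
$$\mathbb E\Big|\sum_{n\le Y}c_nh(n)\Big|^{2K}\le\sum_{n\le Y^K}d_K(n)^2\ll Y^{4K/3}.$$
By Hölder's inequality, for $Y\ge q^{3/K}$,
$$\mathbb E\max_{\chi\bmod q}\Big|\sum_{n\le Y}c_nh(n)\bar\chi(n)\Big|\ll q^{1/(2K)}Y^{2/3}\le Y^{5/6}.\tag{5.1}$$
Now
$$S_f(x,\chi)=\sum_{\substack{n\le x\\ p\mid n\Rightarrow p\notin\mathcal P}}h(n)\bar\chi(n)+\sum_{p\in\mathcal P}f(p)\bar\chi(p)\sum_{m\le x/p}h(m)\bar\chi(m).$$
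Bound the inner sum trivially when $x/p<q^{3/K}$, and use (5.1) everywhere else. This gives
$$\mathbb E\max_\chi|S_f(x,\chi)|\le\sum_{x/q^{3/K}<p\le x}\frac xp+O\Big(x^{5/6}+\sum_{p\le x}\Big(\frac xp\Big)^{5/6}\Big)\le\frac{6H}K+O\Big(\frac x{\log x}\Big).$$
So, for $Q$ large, some choice of $h$ satisfies $q|U|+J\max_\chi|S_f(x,\chi)|\le H/8$. Since $q/\phi(q)\le2$, every $\Xi$ with $|\Xi|\le J$ then has
$$q\,|\Delta_\Xi(f,x;q,a)|\ge\frac H3-\frac H4\gg\frac{x\log Q}{\log x}.\qquad∎$$

### Proof of Theorem 2(ii)

Put $k=J+1$ and $v=J^2+J+1=k^2-J$. By Singer's theorem [Si], there is a set $D\subset\mathbb Z/v\mathbb Z$ of size $k$ such that every non-zero residue is a difference of two elements of $D$ in exactly one way. For $J=1$ take $D=\{0,1\}$.

For a $v$-th root of unity $\zeta$, put $P(\zeta)=\sum_{d\in D}\zeta^d$. Then $P(1)=k$, and $|P(\zeta)|^2=J$ for $\zeta\ne1$. Hence
$$\Phi(\zeta):=\frac{P(\zeta)}{|P(\zeta)|}=\frac{P(\zeta)}{\sqrt J}-\Big(\frac k{\sqrt J}-1\Big)1_{\zeta=1}.$$
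For every $d\in D$, it follows that
$$\frac1v\sum_{\zeta^v=1}\Phi(\zeta)\zeta^{-d}=\frac1{\sqrt J}\Big(1-\frac{k-\sqrt J}{k^2-J}\Big)=\frac{\sqrt J+1}{k+\sqrt J}=1-\gamma_J=:\theta.\tag{5.2}$$

Fix a prime $p_0\equiv1\pmod v$ and a character $\xi$ mod $p_0$ of order $v$. Let $f$ be completely multiplicative, with $f(p_0)=1$ and $f(p)=\Phi(\xi(p))$ for $p\ne p_0$. For $d\in D$ put $g_d=f\bar\xi^{\,d}$, where $\xi^0$ is the principal character mod $p_0$.

By (5.2) and the prime number theorem mod $p_0$, for every fixed $C$,
$$\sum_{p\le Y}g_d(p)\log p=\theta Y+O_C\big(Y(\log Y)^{-C}\big).$$
In particular $\sum_p(g_d(p)-\theta)/p$ converges. For a 1-bounded multiplicative function with this behaviour at the primes, the Landau–Selberg–Delange theorem [Ko, Theorem 13.2] gives
$$\sum_{n\le Y}g_d(n)=C_dY(\log Y)^{\theta-1}\Big(1+O\Big(\frac1{\log Y}\Big)\Big),$$
where
$$C_d=\frac1{\Gamma(\theta)}\prod_p\Big(1-\frac{g_d(p)}p\Big)^{-1}\Big(1-\frac1p\Big)^\theta\ne0.$$

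Put $y=\frac12\log Q$ and $q=\prod_{p\le y}p$, so that $q\le4^y\le Q$. For large $Q$ we have $p_0\mid q$. The characters $\xi^d$ with $d\in D$ then induce $k$ distinct characters $\chi_d$ mod $q$. Since $q\le\sqrt x$ and $\sum_{m\mid q}(\log2m)/m\ll(\log y)^2$,
$$S_f(x,\chi_d)=\sum_{m\mid q}\mu(m)g_d(m)\sum_{n\le x/m}g_d(n)=C_dx(\log x)^{\theta-1}\Big(\prod_{p\le y}\Big(1-\frac{g_d(p)}p\Big)+O\Big(\frac{(\log y)^2}{\log x}\Big)\Big).$$
The product has modulus $\asymp(\log y)^{-\theta}$. As $y\le\log x$, it dominates the error term for large $Q$.

If $|\Xi|\le J$, then some $\chi_d$ lies outside $\Xi_q$. For this $d$,
$$S_f(x,\chi_d)=\sum_a\bar\chi_d(a)\Delta_\Xi(f,x;q,a).$$
Since $q/\phi(q)\asymp\log y$, we conclude that
$$\max_a\frac qx|\Delta_\Xi(f,x;q,a)|\ge\frac q{\phi(q)}\cdot\frac{|S_f(x,\chi_d)|}x\gg\Big(\frac{\log y}{\log x}\Big)^{1-\theta}\asymp\Big(\frac{\log\log Q}{\log x}\Big)^{\gamma_J}.\qquad∎$$

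## References

[BGS] A. Balog, A. Granville, K. Soundararajan, *Multiplicative functions in arithmetic progressions*, arXiv:math/0702389; Ann. Math. Qué. 37 (2013), 3–30. Numbering follows the arXiv version.

[Da] H. Davenport, *Multiplicative Number Theory*, 3rd ed., Springer, 2000.

[GHS] A. Granville, A. J. Harper, K. Soundararajan, *A new proof of Halász's theorem, and its consequences*, Compos. Math. 155 (2019); arXiv:1706.03749.

[Go] H. Gou, *On exponential sums with multiplicative coefficients*, arXiv:2610.22345.

[GS] A. Granville, X. Shao, *Bombieri–Vinogradov for multiplicative functions, and beyond the $x^{1/2}$-barrier*, Adv. Math. 350 (2019); arXiv:1703.06865.

[Ko] D. Koukoulopoulos, *The Distribution of Prime Numbers*, Amer. Math. Soc., 2019.

[LS] *On the OpenAI proof that Landau–Siegel zeros do not exist*, arXiv:2610.15483. See also *An explicit elementary proof of no Landau–Siegel zeros*, arXiv:2610.30476.

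[Mo] H. L. Montgomery, *Topics in Multiplicative Number Theory*, Lecture Notes in Math. 227, Springer, 1971.

[MV] H. L. Montgomery, R. C. Vaughan, *Multiplicative Number Theory I: Classical Theory*, Cambridge Univ. Press, 2007.

[OAI] OpenAI, preprint on the quasi-Riemann hypothesis (2026), as quoted in [ZF] and in arXiv:2610.30476.

[Ro] N. Robles, *A folklore conjecture on multiplicative exponential sums*, arXiv:2610.19464.

[Sa] T. Sanders, *The Wiener norm of lifts of dense Sidon sets*, arXiv:2609.31335.

[Si] J. Singer, *A theorem in finite projective geometry and some applications to number theory*, Trans. Amer. Math. Soc. 43 (1938), 377–385.

[ZF] *Improved zero-free half-planes for the quasi-Riemann hypothesis*, arXiv:2610.12234.
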